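\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.5cm]{geometry}

\title{Lyapunov exponents at band center and band edges \\
for strongly mixing potentials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\bf P}}
\newcommand{\EE}{{\bf E}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\Ll}{{\cal L}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\maketitle

\begin{abstract}
Sadel and Schulz-Baldes determined the weak coupling asymptotics of the
Lyapunov exponent at the band center and the band edges of a discrete
Schr\"odinger operator whose potential is mixing at a power law rate.
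We give a short and self-contained proof of their theorem. It consists in
following one explicit function along the solutions, namely the logarithmic
potential of a stationary density. The error bounds come out smaller and no
longer depend on the mixing exponent.
\end{abstract}

\section{Introduction}

Let $\Sigma$ be a countable alphabet, $S$ the left shift on
$\Omega=\Sigma^\ZZ$ and $\PP$ an $S$-invariant probability measure. A bounded
measurable function $V:\Omega\to\RR$ generates the potential values
$V_n(\omega)=V(S^n\omega)$ and, for $\lambda>0$, the operators
\begin{equation}
\label{eq-H}
(H_{\lambda,\omega}\psi)_n
\;=\;
\psi_{n+1}\,+\,\lambda\,V_n(\omega)\,\psi_n\,+\,\psi_{n-1}
\end{equation}
on $\ell^2(\ZZ)$. This note is about their Lyapunov exponent for small
$\lambda$, when the $V_n$ are dependent but decorrelate fast enough.

\vspace{.2cm}

At most energies in $(-2,2)$ the answer is given by second order perturbation
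theory. This was proved by Pastur and Figotin \cite{PF} for independent
potentials and by Chulaevsky and Spencer \cite{CS} for mixing ones. It is the
input for the localization proof of Bourgain and Schlag \cite{BS}, and the
method was recently adapted to divergence-type operators \cite{LWZ}. At the
energies $0$ and $\pm2$ the asymptotics is different, as discovered by Kappus
and Wegner \cite{KW} and by Derrida and Gardner \cite{DG}. Rigorous treatments
of the independent case include \cite{CK,Sch,SS1}, and \cite{THI} is a
physical study of the band center with correlations. For mixing potentials the
asymptotics at these three energies is Theorem~1 of Sadel and Schulz-Baldes
\cite{SS2}, and we know of no other proof than theirs. It expresses the
Lyapunov exponent by Birkhoff sums of the Pr\"ufer phase, decouples phase and
potential over blocks of an optimized length, and evaluates the sums by solving
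an inhomogeneous differential equation on the circle. At a band edge this
equation is singular, and the regularity of its solution rests on a separate
analysis \cite[Appendix~B]{SS1}.

\vspace{.2cm}

The proof below needs no Birkhoff sums, no blocks and no inhomogeneous
equation. We replace $\log\|u\|$ by a function $\Phi(u)$ which differs from it
by a bounded amount and whose mean growth along solutions is constant to
leading order. One can simply write $\Phi$ down: it is the logarithmic
potential of a stationary density of the limiting diffusion. The correlations
are dealt with by one covariance bound and two telescoping sums. The
ingredients have precedents. Averaging through iterated expansions goes back to
Khasminskii \cite{Kha}, and corrected test functions were applied to Lyapunov
exponents by Arnold, Papanicolaou and Wihstutz \cite{APW}. Benoist and Quint
\cite[Section~4.3]{BQ} solve the cohomological equation for independent random
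matrices by a logarithmic potential, and Proposition~\ref{prop-potential} is an
infinitesimal version of their idea. No result of these works is used. The
theorem is stated in Section~\ref{sec-results} and proved in
Sections~\ref{sec-normal} to~\ref{sec-application}. The bound on quantum
dynamics in \cite[Theorem~2]{SS2} is an independent statement and is not
discussed here.

\section{Hypotheses and main result}
\label{sec-results}

The hypotheses are those of \cite{SS2}. We write
$\omega=(\sigma_i)_{i\in\ZZ}$, and $\EE$ and $\Cov$ denote expectation and
covariance under $\PP$. The function $V$ is centered, $\EE(V)=0$, and
quasi-local: there are $C>0$ and $0<r<1$ such that for all $j\geq1$
\begin{equation}
\label{eq-local}
|V(\omega)-V(\omega')|\;\leq\;C\,r^j
\qquad
\mbox{if }\;\sigma_i=\sigma'_i\;\mbox{ for all }|i|\leq j\;.
\end{equation}
The measure is $\psi$-mixing with exponent $\alpha$. This means
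$|\Cov(g_1,g_2)|\leq C\,\EE|g_1|\,\EE|g_2|\,(m-l)^{-\alpha}$ whenever $l<m$,
$g_1$ depends on finitely many $\sigma_i$ with $i\leq l$, and $g_2$ on finitely
many $\sigma_i$ with $i\geq m$. Only the weaker bound
\begin{equation}
\label{eq-mix}
|\Cov(g_1,g_2)|\;\leq\;C\,\|g_1\|_\infty\,\|g_2\|_\infty\,(m-l)^{-\alpha}
\end{equation}
will be used. By martingale convergence it extends to bounded measurable
functions $g_1$ of $(\sigma_i)_{i\leq l}$ and $g_2$ of $(\sigma_i)_{i\geq m}$.
The correlations $c_k=\EE(V_0V_k)$ are $\Oo(|k|^{-\alpha})$, see
Lemma~\ref{lem-cov}. For $\alpha>1$ they thus have a spectral density
$D_V(\varphi)=\sum_{k\in\ZZ}c_k\,e^{\imath k\varphi}\geq0$. The Lyapunov
exponent at energy $E$ is
$$
\gamma_\lambda(E)
\;=\;
\lim_{L\to\infty}\,\frac1L\;\EE\,\log\bigl\|\Tt_{L-1}\cdots\Tt_0\bigr\|\;,
\qquad
\Tt_n\;=\;\begin{pmatrix}E-\lambda V_n&-1\\1&0\end{pmatrix}\;.
$$

\begin{theo}
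\label{theo-main}
Let $\alpha>2$, $D_V(0)>0$ and $\epsilon\in\RR$.

\vspace{.1cm}

\noindent {\rm (i)} At the band center,
\begin{equation}
\label{eq-center}
\gamma_\lambda(\epsilon\lambda^2)
\;=\;
\lambda^2\,\frac{D_V(\pi)}{8}\int_0^\pi\dd\theta\,\rho_\epsilon(\theta)\,
\bigl(1+\cos(4\theta)\bigr)\;+\;\Oo(\lambda^3)\;,
\end{equation}
with the smooth $\pi$-periodic probability density $\rho_\epsilon$ given in
{\rm \eqref{eq-rhocenter}}.

\vspace{.1cm}

\noindent {\rm (ii)} At the band edges,
$\gamma_\lambda\bigl(\pm(2-\epsilon\lambda^{\frac43})\bigr)
=\lambda^{\frac23}\,\Gamma_\epsilon+\Oo(\lambda)$ where
\begin{equation}
\label{eq-edge}
\Gamma_\epsilon
\;=\;
\int_0^\pi\dd\theta\,\rho_\epsilon(\theta)
\left(\frac{1-\epsilon}{2}\,\sin(2\theta)
+\frac{D_V(0)}{8}\,\bigl(1+2\cos(2\theta)+\cos(4\theta)\bigr)\right),
\end{equation}
with the smooth $\pi$-periodic probability density $\rho_\epsilon$ given in
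{\rm \eqref{eq-rhoedge}}.

\vspace{.1cm}

\noindent The error bounds are uniform for $\epsilon$ in bounded sets.
\end{theo}

The errors in \cite{SS2} are $\Oo(\lambda^{\frac{3\alpha+2}{\alpha+2}})$ in (i)
and $\Oo(\lambda^{\frac{3\alpha+2}{3\alpha+6}})$ in (ii), so they are larger
than the above for every $\alpha$.

\begin{rem}
{\rm
A comparison with the arXiv version of \cite{SS2} has to allow for three
misprints there. First, the edge is computed at $-2+\epsilon\lambda^{4/3}$. The
matching energy at the upper edge is $2-\epsilon\lambda^{4/3}$, whereas
$2+\epsilon\lambda^{4/3}$ is printed. As $\epsilon$ is arbitrary, the same
energies are covered. Second, the explicit edge density is printed with the
weight $\cos^2(\xi)\cos^{-6}(\theta)$. The Fokker-Planck equation stated there
gives $\cos^{-2}(\xi)\cos^{-2}(\theta)$, and with this weight the density is
\eqref{eq-rhoedge}. Third, the drift $q$ at the band center should contain
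$-2\epsilon$ rather than $-\epsilon$, as its general definition there shows.
After this correction, the diffusion operators of \cite{SS2} are constant
multiples of \eqref{eq-Lcenter} and \eqref{eq-Ledge} below.
}
\end{rem}

\begin{rem}
{\rm
The coefficient in (i) is visibly positive if $D_V(\pi)>0$. For the one in
(ii), positivity was left to numerical evaluation in \cite{SS2}. It follows
from
\begin{equation}
\label{eq-closed}
\Gamma_\epsilon
\;=\;
\frac12\;
\frac{\int_0^\infty\dd t\;t^{1/2}\,e^{-\kappa(t^3/12+\epsilon t)}}
{\int_0^\infty\dd t\;t^{-1/2}\,e^{-\kappa(t^3/12+\epsilon t)}}\;,
\qquad
\kappa\;=\;\frac{2}{D_V(0)}\;.
\end{equation}
This is the expression of \cite{DG} with $D_V(0)$ in place of the variance. It
is not needed for the theorem, and is derived at the end of
Section~\ref{sec-application}.
}
\end{rem}

\section{Normal forms at band center and band edge}
\label{sec-normal}

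Set
$$
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\qquad
K=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\qquad
N=\tfrac12(J+K)=\begin{pmatrix}0&0\\1&0\end{pmatrix},
$$
and let $\psi$ be a formal solution of $H_{\lambda,\omega}\psi=E\psi$. In both
cases we pass to vectors $u_n\in\RR^2$ obeying
\begin{equation}
\label{eq-normal}
u_{n+1}\;=\;T_n\,u_n\;,
\qquad
T_n\;=\;\one+\delta\,V_n\,P_n+\delta^2\,Q_n+\Oo(\delta^3)\;.
\end{equation}
Here $T_n$ is a polynomial in $\delta$ and $V_n$ whose coefficients are
non-random and $2$-periodic in $n\in\ZZ$, and $P_n^2=0$.

\vspace{.2cm}

For $E=\epsilon\lambda^2$ take $\delta=\lambda$ and
$u_n=J^{-n}(\psi_n,\psi_{n-1})^t$. Since
$\Tt_n=J(\one+(\delta V_n-\epsilon\delta^2)N)$, we get \eqref{eq-normal} with
\begin{equation}
\label{eq-PQcenter}
P_n\;=\;J^{-n}NJ^n\;=\;\tfrac12\bigl(J+(-1)^nK\bigr)\;,
\qquad
Q_n\;=\;-\epsilon\,P_n\;.
\end{equation}

For $E=2-\epsilon\lambda^{4/3}$ we use the scaling of \cite{DG,SS1}, namely
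$\delta=\lambda^{1/3}$ and $u_n=(\psi_n,\delta^{-2}(\psi_n-\psi_{n-1}))^t$.
Then $T_n=(\one+\delta^2N^t)(\one-(\delta V_n+\epsilon\delta^2)N)$, so that
\begin{equation}
\label{eq-PQedge}
P_n\;=\;-N\;,
\qquad
Q_n\;=\;N^t-\epsilon\,N\;.
\end{equation}
The substitution $\psi_n\mapsto(-1)^n\psi_n$ turns $(E,V)$ into $(-E,-V)$ and
$D_{-V}=D_V$, so the lower edge needs no separate treatment. For fixed
$\lambda$, the above basis changes and their inverses are bounded in $n$. Hence
$\gamma_\lambda(E)$ is also the Lyapunov exponent of the $T_n$.

\section{From the mixing dynamics to a diffusion operator}
\label{sec-average}

Let $e_\theta=(\cos\theta,\sin\theta)^t$ and $S^1_\pi=\RR/\pi\ZZ$. Functions on
$S^1_\pi$ are identified with functions on $\RR^2\setminus\{0\}$ that are
invariant under $u\mapsto tu$, $t\neq0$. We call a smooth function $\Phi$ on
$\RR^2\setminus\{0\}$ {\it logarithmic} if $\Phi(tu)=\Phi(u)+\log|t|$. An
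example is $\ell(u)=\log\|u\|$, and $\Phi-\ell$ is always bounded. A real
$2\times2$ matrix $A$ defines the vector field
$$
(X_A\Phi)(u)\;=\;\partial_t\,\Phi(e^{tA}u)\big|_{t=0}\;,
$$
which is linear in $A$. It maps $C^\infty(S^1_\pi)$, as well as the logarithmic
functions, into $C^\infty(S^1_\pi)$. With $X_n=X_{P_n}$, define
\begin{equation}
\label{eq-L}
\Ll_n\;=\;X_{Q_n}+\frac{c_0}{2}\,X_n^2+\sum_{k\geq1}c_k\,X_{n-k}X_n\;,
\qquad
\Ll\;=\;\frac12\,(\Ll_0+\Ll_1)\;.
\end{equation}

\begin{proposi}
\label{prop-growth}
Let $\alpha>2$. If $\Phi$ is logarithmic and $\Ll\Phi$ is a constant $\Gamma$,
then the Lyapunov exponent of {\rm \eqref{eq-normal}} is
$\delta^2\,\Gamma+\Oo(\delta^3)$.
\end{proposi}

Start \eqref{eq-normal} at a non-random vector $u_0=e_{\theta_0}$, and let
$\theta_n\in\RR$ be the polar angle of $u_n$, chosen with
$\theta_{n+1}-\theta_n=\Oo(\delta)$. From now on $\delta$ is small, and all
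constants are independent of $\delta$, $\theta_0$, $\omega$ and the time
indices. Random variables $R_n$ are called {\it regular} if
$R_n=h_n(V_n,\theta_n)$, where the functions $h_n$ on
$[-\sup|V|,\sup|V|]\times S^1_\pi$ and their first derivatives are bounded
uniformly in $n$ and $\delta$. For $f\in C^\infty(S^1_\pi)$ and logarithmic
$\Phi$, Taylor's formula in $\delta$ gives
\begin{align}
\theta_{n+1}-\theta_n
&\;=\;\delta\,R_n\;,
\label{eq-T0}\\
f(\theta_{n+1})-f(\theta_n)
&\;=\;\delta\,R'_n\;=\;\delta\,V_n\,(X_nf)(\theta_n)+\delta^2R''_n\;,
\label{eq-T1}\\
\Phi(u_{n+1})-\Phi(u_n)
&\;=\;\delta\,V_n\,(X_n\Phi)(\theta_n)
+\delta^2\bigl(X_{Q_n}\Phi+\tfrac12V_n^2\,X_n^2\Phi\bigr)(\theta_n)
+\Oo(\delta^3)\;,
\label{eq-T2}
\end{align}
where $P_n^2=0$ was used in the last line. The remainders $R_n,R_n',R_n''$ are
regular, because each left side is a smooth function of $(\delta,V_n,\theta_n)$
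on a compact set, and this function depends only on the parity of $n$.

\vspace{.2cm}

Mixing enters only through the following lemma. The first step of its proof is
due to \cite{CS}, see also \cite[Lemma~2]{SS2}.

\begin{lemma}
\label{lem-cov}
One has $|c_k|\leq C(1+|k|)^{-\alpha}$. For regular $R_m$ and
$0\leq m\leq l\leq n$,
$$
|\EE(R_mV_n)|\,+\,|\Cov(R_m,V_lV_n)|\;\leq\;C\,(1+n-m)^{-\alpha}\;.
$$
\end{lemma}

\noindent {\bf Proof.}
Let $\omega$ and $\omega'$ agree at all sites $i\leq p$. By \eqref{eq-local},
$|V_i(\omega)-V_i(\omega')|\leq Cr^{p-i}$ for $i\leq p$. By \eqref{eq-T0}, the
distances $d_i=|\theta_i(\omega)-\theta_i(\omega')|$ then satisfy
$$
d_0\;=\;0\;,
\qquad
d_{i+1}\;\leq\;(1+C\delta)\,d_i+C\delta\,r^{p-i}\;.
$$
Once $1+2C\delta\leq r^{-1}$, induction gives $d_i\leq r^{p-i}$ for
$0\leq i\leq p$.

Let $(G,F)$ be one of the pairs $(R_m,V_n)$, $(R_m,V_lV_n)$ and
$(R_mV_l,V_n)$. Denote by $a$ the last index in $G$ and by $b$ the first index
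in $F$, and put $j=\lfloor(b-a)/3\rfloor$. Replacing all $\sigma_i$ with
$i>a+j$ by a fixed letter changes $G$ by $\Oo(r^j)$. Doing so for $i<b-j$
changes $F$ by $\Oo(r^j)$. The modified functions are separated by at least
$(b-a)/3$, so \eqref{eq-mix} yields
$$
|\Cov(G,F)|\;\leq\;C\,(1+b-a)^{-\alpha}\;,
$$
the case $a=b$ being trivial. The third pair with $R_m=1$ bounds $c_{n-l}$, and
the first pair bounds $\EE(R_mV_n)$. The second pair gives the remaining claim
if $l-m\geq n-l$. Otherwise $n-l>\frac12(n-m)$, and the claim follows from
$\Cov(R_m,V_lV_n)=\Cov(R_mV_l,V_n)-\EE(R_m)\,c_{n-l}$.
\hfill $\Box$

\begin{lemma}
\label{lem-tele}
Let $\alpha>2$, $f\in C^\infty(S^1_\pi)$ and $0\leq l\leq n$. Then
\begin{align}
\EE\bigl(V_lV_n\,f(\theta_l)\bigr)
&\;=\;c_{n-l}\;\EE f(\theta_n)\,+\,\Oo\bigl(\delta\,(1+n-l)^{1-\alpha}\bigr)\;,
\label{eq-two}\\
\EE\bigl(V_n\,f(\theta_n)\bigr)
&\;=\;\delta\sum_{k=1}^nc_k\;\EE\,(X_{n-k}f)(\theta_n)\,+\,\Oo(\delta^2)\;.
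\label{eq-one}
\end{align}
\end{lemma}

\noindent {\bf Proof.}
We sum \eqref{eq-T1} back to the non-random value $f(\theta_0)$. Its first form
and Lemma~\ref{lem-cov} give
$$
\Cov\bigl(f(\theta_l),V_lV_n\bigr)
\;=\;\delta\sum_{m=0}^{l-1}\Cov(R'_m,V_lV_n)
\;=\;\Oo\bigl(\delta\,(1+n-l)^{1-\alpha}\bigr)\;.
$$
The quantity $c_{n-l}\,\EE(f(\theta_l)-f(\theta_n))$ is of the same order,
because $|\theta_n-\theta_l|\leq C\delta(n-l)$. This proves \eqref{eq-two}. The
second form of \eqref{eq-T1} and $\EE(V_n)=0$ give
$$
\EE\bigl(V_nf(\theta_n)\bigr)
\;=\;\delta\sum_{l=0}^{n-1}\EE\bigl(V_lV_n\,(X_lf)(\theta_l)\bigr)
\,+\,\delta^2\sum_{l=0}^{n-1}\EE(R''_lV_n)\;.
$$
The last sum is bounded by Lemma~\ref{lem-cov}. In the first one, apply
\eqref{eq-two} to the two functions $X_lf$. The errors add up to
$\Oo(\delta^2\sum_{k\geq1}k^{1-\alpha})$, which is $\Oo(\delta^2)$ as
$\alpha>2$.
\hfill $\Box$

\vspace{.2cm}

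\noindent {\bf Proof} of Proposition~\ref{prop-growth}.
Take the expectation of \eqref{eq-T2}. Use \eqref{eq-one} for $f=X_n\Phi$, and
\eqref{eq-two} with $l=n$ for $f=X_n^2\Phi$. This gives
$$
\EE\,\Phi(u_{n+1})-\EE\,\Phi(u_n)
\;=\;
\delta^2\,\EE\,(\Ll_n\Phi)(\theta_n)
\,+\,\Oo\bigl(\delta^3+\delta^2(1+n)^{1-\alpha}\bigr)\;,
$$
where the last error accounts for the terms $k>n$ in \eqref{eq-L}. By
\eqref{eq-T0} and $\Ll_n+\Ll_{n+1}=2\Ll$, one has
$(\Ll_n\Phi)(\theta_n)+(\Ll_{n+1}\Phi)(\theta_{n+1})=2\Gamma+\Oo(\delta)$. Sum
over $n<L$ and recall that $\Phi-\ell$ is bounded. With $B=T_{L-1}\cdots T_0$,
we obtain
$$
\EE\,\log\|Be_{\theta_0}\|\;=\;L\,\delta^2\,\Gamma+\Oo(L\delta^3+1)\;,
$$
uniformly in $\theta_0$. If $e_\varphi$ is a direction of maximal expansion of
$B$, then $\|B\|\,|\cos(\theta_0-\varphi)|\leq\|Be_{\theta_0}\|\leq\|B\|$. Hence
the average of $\log\|Be_{\theta_0}\|$ over $\theta_0\in[0,\pi)$ differs from
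$\log\|B\|$ by at most $\log2$. Average over $\theta_0$, divide by $L$ and let
$L\to\infty$.
\hfill $\Box$

\section{Logarithmic potential of a stationary density}
\label{sec-potential}

It remains to produce $\Phi$. A star denotes the formal adjoint of a
differential operator on $S^1_\pi$ with respect to $\dd\theta$. Neither
ellipticity of $\Ll$ nor uniqueness of $\rho$ is required in what follows.

\begin{proposi}
\label{prop-potential}
Let $\Ll$ be a linear combination of operators $X_A$ and $X_A^2$, where the
matrices $A$ have zero diagonal. Let $\rho\in C^\infty(S^1_\pi)$ be a
probability density with $\Ll^*\rho=0$. Then
$$
\Phi(u)\;=\;\int_0^\pi\dd\theta\,\rho(\theta)\,
\log|\langle Ku,e_\theta\rangle|
$$
is logarithmic, and $\Ll\Phi$ is the constant
$\Gamma=\int_0^\pi\dd\theta\,\rho(\theta)\,(\Ll\ell)(\theta)$.
\end{proposi}

\noindent {\bf Proof.}
As $\langle Ke_\varphi,e_\theta\rangle=\sin(\varphi+\theta)$, one has
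$\Phi(te_\varphi)=\log|t|+\int_0^\pi\dd\theta\,\rho(\theta-\varphi)
\log|\sin\theta|$. Thus $\Phi$ is smooth and logarithmic.

If $A$ has zero diagonal, then $KA=A^tK$, and so
$\langle Ke^{tA}u,e_\theta\rangle=\langle Ku,e^{tA}e_\theta\rangle$. Let
$\rho_t$ be the density of the image of $\rho(\theta)\dd\theta$ under the
action of $e^{tA}$ on $S^1_\pi$. It is smooth in $(t,\theta)$ and satisfies
$\partial_t\rho_t=X_A^*\rho_t$. Splitting $e^{tA}e_\theta$ into length and
direction, we find
$$
\Phi(e^{tA}u)
\;=\;
\int_0^\pi\dd\theta\,\rho(\theta)\,\ell(e^{tA}e_\theta)
\,+\,\int_0^\pi\dd\theta\,\rho_t(\theta)\,\log|\langle Ku,e_\theta\rangle|\;.
$$
The singular factor is integrable and does not depend on $t$, so both integrals
can be differentiated under the integral sign. Taking one or two derivatives at
$t=0$ and forming the linear combination $\Ll$ gives
$$
(\Ll\Phi)(u)
\;=\;
\int_0^\pi\dd\theta\,\rho(\theta)\,(\Ll\ell)(\theta)
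\,+\,\int_0^\pi\dd\theta\,(\Ll^*\rho)(\theta)\,
\log|\langle Ku,e_\theta\rangle|\;.
$$
The last integral vanishes.
\hfill $\Box$

\section{The densities at band center and band edge}
\label{sec-application}

We now prove Theorem~\ref{theo-main}. By Propositions~\ref{prop-growth}
and~\ref{prop-potential}, it suffices in each case to compute $\Ll$ and
$\Ll\ell$ and to exhibit a smooth probability density with $\Ll^*\rho=0$. The
densities below, and each of their derivatives, are bounded uniformly for
bounded $\epsilon$. The same then holds for $\Phi-\ell$, which gives the
uniformity of the errors. On $S^1_\pi$ one has
$$
X_J=\partial_\theta\;,
\qquad
X_K=\cos(2\theta)\,\partial_\theta\;,
\qquad
X_N=\cos^2(\theta)\,\partial_\theta\;,
$$
while $X_J\ell=0$, $X_K\ell=\sin(2\theta)$ and
$X_N\ell=X_{N^t}\ell=\frac12\sin(2\theta)$.

\vspace{.2cm}

We begin with the band center. By \eqref{eq-PQcenter}, the mean of
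$X_{n-k}X_n$ over $n=0,1$ is $\frac14(X_J^2+(-1)^kX_K^2)$. Therefore
\begin{equation}
\label{eq-Lcenter}
\Ll\;=\;\frac{D_V(0)}{8}\,X_J^2+\frac{D_V(\pi)}{8}\,X_K^2
-\frac\epsilon2\,X_J\;,
\qquad
\Ll\ell\;=\;\frac{D_V(\pi)}{8}\,\bigl(1+\cos(4\theta)\bigr)\;.
\end{equation}
Set $a(\theta)=(D_V(0)+D_V(\pi)\cos^2(2\theta))^{1/2}>0$. On $S^1_\pi$ one has
$\Ll=\frac18(a\partial_\theta)^2-\frac\epsilon2\partial_\theta$, so
$\Ll^*\rho=0$ says that $a\,(a\rho)'+4\epsilon\rho$ is constant. The function
\begin{equation}
\label{eq-rhocenter}
\rho_\epsilon(\theta)
\;=\;
\frac{C}{a(\theta)}\int_{\theta-\pi}^{\theta}\frac{\dd\xi}{a(\xi)}\;
\exp\Bigl(-4\epsilon\int_\xi^\theta\frac{\dd\varphi}{a(\varphi)^2}\Bigr)\;,
\end{equation}
normalized by $C>0$, is positive, smooth and $\pi$-periodic. It solves the
equation with the constant $C(1-\exp(-4\epsilon\int_0^\pi a^{-2}))$. This
proves (i).

\vspace{.2cm}

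At the band edge, \eqref{eq-PQedge} gives
\begin{equation}
\label{eq-Ledge}
\Ll\;=\;\frac{D_V(0)}{2}\,X_N^2+X_{N^t}-\epsilon\,X_N\;,
\qquad
\Ll\ell\;=\;\frac{D_V(0)}{2}\,\cos^2(\theta)\cos(2\theta)
+\frac{1-\epsilon}{2}\,\sin(2\theta)\;.
\end{equation}
As $4\cos^2(\theta)\cos(2\theta)=1+2\cos(2\theta)+\cos(4\theta)$, the function
$\Ll\ell$ is the bracket in \eqref{eq-edge}. In the coordinate $z=\tan\theta$
one has $X_N=\partial_z$ and $X_{N^t}=-z^2\partial_z$. Hence
$\Ll=\kappa^{-1}\partial_z^2-U'\partial_z$ with $\kappa=2/D_V(0)$ and
$U(z)=\frac13z^3+\epsilon z$. The function
$$
g(z)\;=\;\int_0^\infty\dd t\;e^{\kappa(U(z-t)-U(z))}\;,
$$
familiar from the white noise model \cite{FL,Hal}, satisfies
$g'+\kappa U'g=1$. Consequently
$\rho_\epsilon(\theta)=C\,g(\tan\theta)\cos^{-2}(\theta)$ solves
$\Ll^*\rho_\epsilon=0$ for $|\theta|<\frac\pi2$. The substitution
$t=s\cos^2\theta$ removes the apparent singularity at $\frac\pi2$:
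\begin{equation}
\label{eq-rhoedge}
\rho_\epsilon(\theta)=C\int_0^\infty\dd s\;e^{-\kappa W(s,\theta)}\;,
\quad
W=s\Bigl(\sin^2\theta-s\sin\theta\cos^3\theta+\frac{s^2}{3}\cos^6\theta
+\epsilon\cos^2\theta\Bigr)\,.
\end{equation}
To see that this is smooth, put $w=\cos^2\theta$ and $b=1+16|\epsilon|$. The
inequality $\xi^2-\xi\zeta+\frac13\zeta^2\geq\frac1{16}(\xi^2+\zeta^2)$ gives
$$
16\,W\;\geq\;s\,(1-bw+s^2w^3)\;\geq\;\frac s2
\qquad\mbox{for }\;s^2\geq4b^3\;,
$$
because then either $bw\leq\frac12$ or $s^2w^2\geq b$. Derivatives in $\theta$
only produce factors growing polynomially in $s$. Thus \eqref{eq-rhoedge} is a
positive, smooth and $\pi$-periodic function on all of $\RR$, which we normalize
by $C>0$. By continuity $\Ll^*\rho_\epsilon=0$ also holds at $\frac\pi2$. This
proves (ii) and completes the proof of Theorem~\ref{theo-main}.
\hfill $\Box$

\vspace{.2cm}

Finally we derive \eqref{eq-closed}. For $u=(x,y)^t$ and $z=y/x$, write
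$\ell=\log|x|+\chi(z)$ with $\chi=\frac12\log(1+z^2)$. Then $\Ll\log|x|=z$, and
$g'+\kappa U'g=1$ implies $\kappa\,g\,\Ll\chi=(g\chi'-\chi)'$. Since $\chi$ is
even and $g=\Oo(z^{-2})$, the integral of $g\,\Ll\chi$ over $[-R,R]$ tends to
$0$ as $R\to\infty$. Therefore
$$
\Gamma_\epsilon\int_\RR\dd z\,g(z)
\;=\;\int_0^\infty\dd z\;z\,\bigl(g(z)-g(-z)\bigr)\;,
\qquad
g(z)\;=\;\int_0^\infty\dd t\;
e^{-\kappa t(z-t/2)^2}\,e^{-\kappa(t^3/12+\epsilon t)}\;.
$$
On both sides of the first identity the double integral has a non-negative
integrand, so the $z$-integrals can be done first. They are Gaussian, with
values $(\pi/\kappa t)^{1/2}$ and $\frac t2(\pi/\kappa t)^{1/2}$, and
\eqref{eq-closed} follows.

\end{document}
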